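# Dehn fillings and the four-genus of the core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, with at most one exceptional slope, the core of a Dehn filling $Y$ of a rational homology solid torus cannot be simplified in $Y\times[0,1]$. In particular, a null-homologous core has smooth four-genus equal to its Seifert genus. This is detected by the extremal groups of knot Floer homology.

## 1. Introduction

Gabai [Ga87] showed that, under an atoroidality hypothesis, a closed norm-minimizing surface remains norm-minimizing in all Dehn fillings but at most one. We study the four-dimensional counterpart of this theorem. For a null-homologous knot $K\subset Y$, let $g_4(K)$ be the least genus of a smooth oriented surface in $Y\times[0,1]$ bounded by $K\times\{1\}$. The Seifert genus $g(K)$ depends only on the exterior, but $g_4(K)$ depends on the filling. In how many fillings can $g_4$ be smaller than $g$?

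Several partial answers are known.

- Hedden–Raoux [HR21] proved $g_4=g$ for fibered knots with non-vanishing contact invariant. Together with [HM18], this leaves at most two exceptions among the $1/k$-surgeries on a fibered knot.
- Wu–Yang [WY23] proved a rational version of the equality for Floer simple knots.
- Ni [Ni20] showed that if $g_4(K)<g(K)$ in a rational homology sphere, then zero surgery preserves the Thurston norm.
- Lower bounds for the four-genus of particular dual knots appear in [HR23], and [MSWZ26] gives further obstructions to sliceness in $Y\times[0,1]$.

We answer the question for all slopes and all rational homology solid tori. Let $K$ be a knot of order $d$ in a rational homology sphere $Y$, and put
$$g(K)=\frac12+\min_F\frac{-\chi(F)}{2d}.$$
Here $F$ ranges over the connected rational Seifert surfaces whose boundary winds $d$ times along $K$. For $d=1$ this is the Seifert genus. We call $K$ **rigid** if
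$$g(K)\le g(K')+g(\Sigma)$$
for every knot $K'\subset Y$ and every smooth connected oriented cobordism $\Sigma\subset Y\times[0,1]$ from $K'$ to $K$. A null-homologous knot is rigid exactly when $g_4(K)=g(K)$.

Throughout, $X$ is a compact connected oriented 3-manifold with torus boundary and $b_1(X)=1$, and $\lambda$ is its rational longitude. For a slope $\alpha\ne\lambda$, we write $K_\alpha$ for the core of the filling $X(\alpha)$.

**Theorem 1.1.** *There is at most one slope $\alpha\neq\lambda$ for which $K_\alpha$ is not rigid.*

This settles the knot complement problem [Ki97, Problem 1.81(D)] for pairs of non-rigid knots, in every rational homology sphere.

**Corollary 1.2.** *Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be non-rigid knots in rational homology spheres, for example knots with $g_4<g$. Then every homeomorphism between their exteriors extends to a homeomorphism $(Y_1,K_1)\to(Y_2,K_2)$.*

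Hedden and Raoux [HR21] conjectured that the slice–Bennequin inequality holds in every tight contact 3-manifold, and proved it when the contact invariant is non-zero. The next statement makes no assumption on that invariant.

**Corollary 1.3.** *With at most one exception, every slope $\alpha$ for which $K_\alpha$ is null-homologous has the following property. In any tight contact structure on $X(\alpha)$, every Legendrian representative $L$ of $K_\alpha$ satisfies $\operatorname{tb}(L)+|\operatorname{rot}(L)|\le 2g_4(K_\alpha)-1$.*

**Remark 1.4.**

1. The exception in Theorem 1.1 is necessary. In any $Y$ the unknot is concordant to a hyperbolic knot [My83], and such a knot is not rigid. So every rational homology sphere is the exceptional filling of some hyperbolic $X$.
2. We do not settle the Hedden–Raoux conjecture, since Corollary 1.3 says nothing at the exceptional slope. We also do not treat $b_1(X)>1$.

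The proof starts from an idea of Li, Wan and Zhou [LWZ25, Proposition 4.3]. For a positive integer surgery on a knot in $S^3$, they showed that the extremal knot Floer group of the dual knot injects into the Floer homology of the surgery. They used this to construct tight contact structures. Their argument depends on $\widehat{HF}(S^3)$ having rank one, so we have two questions to answer.

- **Q1.** What obstructs this injectivity in a general rational homology sphere?
- **Q2.** How does the obstruction change as the slope varies?

**Definition 1.5.** Let $V_\pm(K)=\widehat{HFK}(Y,K,\pm g(K))$. These are the last and the first non-zero graded pieces of the Alexander filtration on $\widehat{CF}(Y)$. Let
$$\iota_K\colon V_-(K)\to\widehat{HF}(Y),\qquad \pi_K\colon \widehat{HF}(Y)\to V_+(K)$$
be the maps induced by inclusion and projection. For $K=K_\alpha$ we write $\iota_\alpha$ and $\pi_\alpha$.

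Choose $\nu$ so that $(\nu,\lambda)$ is a basis of $H_1(\partial X)$, oriented as a meridian and longitude are. Give the slope $p\nu+q\lambda$, with $p>0$, the coordinate $q/p\in\mathbb Q$. This orders the slopes other than $\lambda$, independently of $\nu$. For a knot in $S^3$, the surgery coefficient $r$ has coordinate $1/r$. The following theorem answers Q1 and Q2.

**Theorem 1.6.** *Let $\alpha<\beta$ be slopes.*

1. *If $\pi_\alpha=0$, or $\iota_\alpha$ is injective, or $X(\alpha)$ is an L-space, then $\iota_\beta$ is injective.*
2. *If $\iota_\beta=0$, or $\pi_\beta$ is surjective, or $X(\beta)$ is an L-space, then $\pi_\alpha$ is surjective.*

We will see that both maps vanish for a non-rigid knot. One non-rigid core therefore forces all the others to be rigid. It also controls the longitudinal filling. The next result extends the Thurston norm part of Ni's theorem [Ni20] to cores that need not be null-homologous.

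**Theorem 1.7.** *Suppose that $\lambda$ bounds in $X$, and let $F$ be a surface of least genus with $\partial F=\lambda$. If $\pi_\alpha=0$ or $\iota_\alpha=0$ for some slope $\alpha$, then the capped surface $\widehat F\subset X(\lambda)$ is Thurston norm minimizing. In particular, this holds if some $K_\alpha$ is not rigid.*

For knots in $S^3$ we obtain a complete answer.

**Corollary 1.8.** *Let $K$ be a knot in an L-space. The core of every non-trivial, non-longitudinal surgery on $K$ is rigid. In particular, for $K\subset S^3$ and $n\ne0$, the dual knot in $S^3_{1/n}(K)$ has four-genus $g(K)$.*

*Proof.* Let $\mu$ be the meridian of $K$. By Theorem 1.6, $\iota_\beta$ is injective when $\beta>\mu$, and $\pi_\beta$ is surjective when $\beta<\mu$. Since $V_\pm\neq0$, Lemma 3.2 below shows that $K_\beta$ is rigid. ∎

**Organization.** Section 2 recalls knot Floer homology and the dual knot surgery formula. Section 3 relates $\iota$ and $\pi$ to cobordisms. Section 4 contains the main technical result, Proposition 4.3. Theorems 1.6 and 1.7 are proved in Section 5. Theorem 1.1 and Corollaries 1.2 and 1.3 are proved in Section 6.

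## 2. Heegaard Floer homology preliminaries

We work over $\mathbb F=\mathbb Z/2$.

### 2.1. Invariants of rationally null-homologous knots

Let $K$ be an oriented knot in a rational homology sphere $Y$. The complex
$$C=CFK^\infty(Y,K)=\bigoplus_{\mathfrak s\in \operatorname{Spin}^c(Y)}C_{\mathfrak s}$$
of [OS04a, OS11] is generated by triples $[\mathbf x,i,j]$ with $i\in\mathbb Z$ and $j-i=A(\mathbf x)\in\mathbb Q$. We use the symmetric normalization of the Alexander grading $A$, as in [HL24]. Its class modulo $\mathbb Z$ is constant on each $C_{\mathfrak s}$.

The differential does not increase $i$ or $j$. We take $C$ to be *reduced*, so that every term of the differential strictly lowers at least one of them. Braces denote subquotient complexes. We use the following facts.

- **(F1)** The vertical complex $C\{i=0\}$ computes $\widehat{HF}(Y)$. Its associated graded group for the filtration by $A$ is $\widehat{HFK}(Y,K)$.
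- **(F2)** If $r$ is in the coset of $\mathbb Z$ determined by $\mathfrak s$, then the horizontal complex $C_{\mathfrak s}\{j=r\}$, filtered by $-A$, is filtered homotopy equivalent to a vertical complex $C_{\mathfrak s'}\{i=0\}$, filtered by $A$. The assignment $\mathfrak s\mapsto\mathfrak s'$ is a bijection [HL24, Section 2].
- **(F3)** Reversing the orientation of $Y$ dualizes $C$ and negates both filtrations.
- **(F4)** The largest and smallest Alexander gradings in which $\widehat{HFK}(Y,K)$ is non-zero are $g(K)$ and $-g(K)$ [Ni09; NW14, Theorem 2.2].

Write $g=g(K)$. As $C$ is reduced, every generator has $|A|\le g$, and $V_-(K)=C\{i=0,\,j=-g\}$. This group is a subcomplex of $C\{i=0\}$ and a quotient complex of $C\{j=-g\}$. The inclusion induces $\iota_K$, and we denote the map induced by the projection by
$$\pi'_K\colon H_*(C\{j=-g\})\to V_-(K).$$
By (F2),
$$\operatorname{rank}\pi'_K=\operatorname{rank}\pi_K. \tag{2.1}$$
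By (F3), the maps $\iota$ and $\pi$ of $(-Y,K)$ are dual to the maps $\pi$ and $\iota$ of $(Y,K)$, respectively.

### 2.2. The dual knot surgery formula

Let $\mu$ be the meridian of $K$ and let $\beta$ be a framing. Define $\rho\in\mathbb Q$ by requiring the rational longitude to be a multiple of $\beta-\rho\mu$. We call $\beta$ *positive* if $\rho>0$, and assume this from now on. Let $Y_\beta$ be the surgery and $K_\beta$ its core. Put
$$c(s)=\frac{2s+\rho-1}{2\rho}.$$
This function is increasing, and $c(s+\rho)=c(s)+1$.

Each $\mathfrak t\in\operatorname{Spin}^c(Y_\beta)$ determines a sequence of pairs $(\mathfrak s_l,s_l)$, $l\in\mathbb Z$. Here $s_l$ is in the coset determined by $\mathfrak s_l$, and $s_{l+1}=s_l+\rho$. These pairs are the relative $\operatorname{Spin}^c$ structures on the exterior, and each occurs for exactly one $(\mathfrak t,l)$. Define
$$\widehat A_l=C_{\mathfrak s_l}\{\max(i,j-s_l)=0\},\qquad \widehat B_l=C_{\mathfrak s_l}\{i=0\}.$$
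The complex $\widehat A_l$ has a subcomplex and a quotient
$$P_l=C_{\mathfrak s_l}\{i=0,\ j\le s_l-1\},\qquad Q_l=\widehat A_l/P_l=C_{\mathfrak s_l}\{i\le0,\ j=s_l\}.$$
Let $v\colon\widehat A_l\to\widehat B_l$ be the projection. Let $h\colon\widehat A_l\to\widehat B_{l+1}$ be the composite
$$\widehat A_l\to Q_l\hookrightarrow C_{\mathfrak s_l}\{j=s_l\}\to\widehat B_{l+1},$$
whose last map is the flip map, a quasi-isomorphism. We use the hat version of the Hedden–Levine formula.

**Theorem 2.1** ([HL24, Theorem 1.1]). *For $a\ll0\ll b$, let $\mathbb X_{\mathfrak t}$ be the mapping cone of*
$$v+h\colon\bigoplus_{l=a}^{b}\widehat A_l\longrightarrow\bigoplus_{l=a+1}^{b}\widehat B_l .$$
*Filter it by placing the generators of $Q_l$ at level $c(s_l)$, and those of $P_l$ and $\widehat B_l$ at level $c(s_l)-1$. Then $\mathbb X_{\mathfrak t}$ is filtered homotopy equivalent to $\widehat{CF}(Y_\beta,\mathfrak t)$ with the Alexander filtration of $K_\beta$.*

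These levels are the values of their filtration $\mathcal J$ on the part $\mathcal I=0$, and their $k/d$ is our $\rho$.

## 3. The extremal maps and cobordisms

For a non-zero $x\in\widehat{HF}(Y,\mathfrak s)$, let $\tau_x(K)$ be the least $r$ such that $x$ is represented by a cycle in $C_{\mathfrak s}\{i=0,\ j\le r\}$. By (F4), $|\tau_x(K)|\le g(K)$.

The following is the relative adjunction inequality of Hedden–Raoux for the product cobordism. Its Chern class and self-intersection terms vanish because $H_2(Y\times[0,1];\mathbb Q)=0$.

**Theorem 3.1** ([HR23, Theorem 1]). *If $\Sigma\subset Y\times[0,1]$ is a smooth connected oriented cobordism from $K'$ to $K$, then $|\tau_x(K)-\tau_x(K')|\le g(\Sigma)$ for every non-zero $x\in\widehat{HF}(Y,\mathfrak s)$.*

**Lemma 3.2.** *If $\iota_K\ne0$ or $\pi_K\ne0$, then $K$ is rigid.*

*Proof.* Both maps split over $\operatorname{Spin}^c(Y)$. A non-zero class $x$ in the image of $\iota_K$ has $\tau_x(K)=-g(K)$. A class $x$ with $\pi_K(x)\neq0$ has $\tau_x(K)=g(K)$. In either case, for any cobordism $\Sigma$ from $K'$ to $K$,
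$$g(K)=|\tau_x(K)|\le|\tau_x(K')|+g(\Sigma)\le g(K')+g(\Sigma).\qquad∎$$

## 4. Dual knots and injectivity

Keep the notation of Section 2.2, and put $s_*=1-g$.

### 4.1. The extremal group of the dual knot

Let
$$\widehat A=C\{\max(i,j-s_*)=0\},\qquad Q=C\{i\le0,\ j=s_*\}.$$
Since every generator has $A\geq -g$, there is a short exact sequence of complexes
$$0\to V_-(K)\to\widehat A\to Q\to0.$$
Let $\delta_K\colon H_*(Q)\to V_-(K)$ be its connecting homomorphism.

**Lemma 4.1.** *Let $\beta$ be a positive framing. If $\delta_K=0$, then $\iota_{K_\beta}$ is injective.*

*Proof.* First suppose that $s_l<s_*$. The generators of $P_l$, and those of $C_{\mathfrak s_l}\{i\ge1,\ j=s_l\}$, would have $A\le s_l-1<-g$. So both complexes vanish. Hence $\widehat A_l=C_{\mathfrak s_l}\{j=s_l\}$, and $h\colon\widehat A_l\to\widehat B_{l+1}$ is a quasi-isomorphism.

Put $c_*=c(s_*)-1$, and fix $\mathfrak t$ and $r\le c_*$. Let $m$ be the largest index with $c(s_m)\le r$, and take $a\le m<b$. Since $c(s_{m+1})=c(s_m)+1\le c(s_*)$, we have $s_m<s_{m+1}\le s_*$. The filtration level $\mathcal F_r\subset\mathbb X_{\mathfrak t}$ is spanned by $P_{m+1}$ and the subcomplex
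$$E=\bigoplus_{l=a}^{m}\widehat A_l\ \oplus\bigoplus_{l=a+1}^{m+1}\widehat B_l .$$
On $E$, the map $v+h$ is triangular with the quasi-isomorphisms $h$ on the diagonal. Thus $E$ is acyclic, and the projection $\mathcal F_r\to P_{m+1}$ is a quasi-isomorphism.

The complex $P_{m+1}$ vanishes unless $s_{m+1}=s_*$, which forces $r=c_*$. In that case it is the summand of $V_-(K)$ in $\mathfrak s_{m+1}$. Summing over $\mathfrak t$, we find that the lowest Alexander grading of $K_\beta$ is $c_*$ and that
$$V_-(K_\beta)=\bigoplus_{\mathfrak t}H_*(\mathcal F_{c_*})\cong V_-(K).$$

Now fix $\mathfrak t$ with $s_{m+1}=s_*$. The projection $\mathbb X_{\mathfrak t}\to\widehat A_{m+1}$ is a chain map that kills $E$. Its restriction to $\mathcal F_{c_*}$ is the quasi-isomorphism onto $P_{m+1}$, followed by the inclusion into $\widehat A_{m+1}$. If $\delta_K=0$, that inclusion is injective on homology. Therefore so is $\mathcal F_{c_*}\to\mathbb X_{\mathfrak t}$, which induces $\iota_{K_\beta}$. ∎

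### 4.2. The obstruction to injectivity

We now locate the image of $\delta_K$. The map $\partial_1$ below is the basepoint map of Sarkar [Sa15].

**Lemma 4.2.** *We have*
$$\operatorname{im}\delta_K\subset\ker\iota_K\cap\operatorname{im}\pi'_K .$$
*Moreover, $\delta_K=0$ if $Y$ is an L-space.*

*Proof.* Write $\partial=\partial_0+\partial_1+\cdots$, where $\partial_n$ lowers $j$ by exactly $n$. The relation $\partial^2=0$ gives $\partial_0\partial_1=\partial_1\partial_0$. So $\partial_1$ is a chain map between horizontal complexes,
$$\partial_1\colon C\{j=s_*\}\to C\{j=-g\}.$$
Let $z\in Q\subset C\{j=s_*\}$ be a cycle, and let $z_0$ be its component at $i=0$. By definition, $\delta_K[z]$ is the component of $\partial z$ at $(i,j)=(0,-g)$. We describe this component in two ways.

First, only $z_0$ contributes to it, because $\partial$ does not raise $i$. Since $C$ is reduced, it is the whole boundary of $z_0$ in the vertical complex $C\{i=0\}$. Hence $\delta_K[z]\in\ker\iota_K$.

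Second, it is the component at $i=0$ of the horizontal cycle $\partial_1z$. Hence
$$\delta_K[z]=\pi'_K[\partial_1z]. \tag{4.1}$$

Finally, suppose that $\delta_K\ne0$. Choose $z$ homogeneous and in a single $C_{\mathfrak s}$, with $\delta_K[z]\neq0$. By (4.1), $[\partial_1z]\ne0$ in $H_*(C_{\mathfrak s}\{j=-g\})$. Since $\partial_1$ is a chain map, $[z]\neq0$ in $H_*(C_{\mathfrak s}\{j=s_*\})$.

Multiplication by $U$ identifies these two groups and has even degree, whereas $\partial_1$ has odd degree. They therefore have dimension at least two. By (F2), $Y$ is not an L-space. ∎

**Proposition 4.3.** *Let $\beta$ be a positive framing of $K\subset Y$. Suppose that $\pi_K=0$, or $\iota_K$ is injective, or $Y$ is an L-space. Then $\iota_{K_\beta}$ is injective.*

*Proof.* In each case $\delta_K=0$, by Lemma 4.2 and (2.1). Apply Lemma 4.1. ∎

For $Y=S^3$, this is the hat version of [LWZ25, Proposition 4.3]. The first two cases are what we need in general. The first starts an induction at a non-rigid knot, and the second continues it.

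## 5. Proofs of Theorems 1.6 and 1.7

*Proof of Theorem 1.6.* We prove (1) in two cases, and then deduce (2).

**Case 1: $\alpha$ and $\beta$ have distance one.** Write $\alpha=p\nu+q\lambda$ and $\beta=p'\nu+q'\lambda$ with $p,p'>0$. Since $\alpha<\beta$, we have $pq'-qp'=1$. So $\beta$ is a framing of $K_\alpha$, and
$$\lambda=p\beta-p'\alpha .$$
Thus $\rho=p'/p>0$, and Proposition 4.3 applies.

**Case 2: $\alpha$ and $\beta$ are arbitrary.** Let $N$ be at least the denominator of each of their coordinates. List in increasing order the rationals between these coordinates with denominator at most $N$. By the basic property of Farey sequences, this gives slopes
$$\alpha=\alpha_0<\alpha_1<\dots<\alpha_n=\beta$$
in which consecutive slopes have distance one. Case 1 shows that $\iota_{\alpha_1}$ is injective. It also shows that injectivity of $\iota_{\alpha_i}$ implies injectivity of $\iota_{\alpha_{i+1}}$. This proves (1).

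Reversing the orientation of $X$ reverses the order on slopes and preserves L-spaces. By (F3), it replaces $\iota$ and $\pi$ by the duals of $\pi$ and $\iota$. So (2) is statement (1) for $-X$. ∎

*Proof of Theorem 1.7.* Let $g$ be the genus of $F$. There is nothing to prove if $g\le1$, so assume $g\geq2$. After reversing the orientation if necessary, we may assume that $\pi_\alpha=0$.

Choose $\beta>\alpha$ with integer coordinate. Then $K=K_\beta$ is a null-homologous knot of genus $g$ in $Y=X(\beta)$, and its zero surgery is $X(\lambda)$.

By Theorem 1.6(1), $\iota_K$ is injective, so $\delta_K=0$ by Lemma 4.2. The map $\pi_K$ is not surjective, since otherwise Theorem 1.6(2) would make $\pi_\alpha$ surjective.

Write $V=V_-(K)$. The quotient of $C\{j=s_*\}$ by $Q$ is a copy of $V$, and the projection induces $\pi'_K$ up to multiplication by $U$. The long exact sequence and (2.1) give
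$$\dim H_*(Q)=\dim\widehat{HF}(Y)+\dim V-2\operatorname{rank}\pi_K .$$
Since $\delta_K=0$,
$$\dim H_*(\widehat A)=\dim\widehat{HF}(Y)+2(\dim V-\operatorname{rank}\pi_K)>\dim\widehat{HF}(Y).$$

By the zero surgery formula [OS08, Section 4.8], the cone of a map $\widehat A\to C\{i=0\}$ computes the sum of the groups $\widehat{HF}(X(\lambda),\mathfrak t)$ with $\langle c_1(\mathfrak t),[\widehat F]\rangle=2s_*=2-2g$. The dimension count shows that this sum is non-zero. The adjunction inequality [OS04b, Section 7] now shows that $[\widehat F]$ has Thurston norm at least $2g-2$, as required.

The last sentence of the theorem follows from Lemma 3.2. ∎

## 6. Proof of Theorem 1.1

*Proof of Theorem 1.1.* Suppose that $K_\alpha$ is not rigid. By Lemma 3.2, $\iota_\alpha=0$ and $\pi_\alpha=0$. Let $\beta\ne\alpha,\lambda$ be another slope. By Theorem 1.6, $\iota_\beta$ is injective if $\beta>\alpha$, and $\pi_\beta$ is surjective if $\beta<\alpha$. The groups $V_\pm(K_\beta)$ are non-zero by (F4), so one of $\iota_\beta$ and $\pi_\beta$ is non-zero. By Lemma 3.2, $K_\beta$ is rigid. ∎

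*Proof of Corollary 1.2.* Rigidity does not depend on orientations. A homeomorphism of the exteriors therefore sends the meridian of $K_1$ to a slope on the exterior of $K_2$ whose core is not rigid. By Theorem 1.1, this slope is the meridian of $K_2$. Hence the homeomorphism extends over the solid tori, taking core to core. ∎

*Proof of Corollary 1.3.* In a tight contact structure, Eliashberg's inequality [El92] gives $\operatorname{tb}(L)+|\operatorname{rot}(L)|\le2g(K_\alpha)-1$. By Theorem 1.1, $g(K_\alpha)=g_4(K_\alpha)$ for all but at most one of the slopes in question. ∎

## References

[El92] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

[Ga87] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).

[HL24] M. Hedden and A. S. Levine, *A surgery formula for knot Floer homology*, Quantum Topol. 15 (2024).

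[HM18] M. Hedden and T. Mark, *Floer homology and fractional Dehn twists*, Adv. Math. 324 (2018).

[HR21] M. Hedden and K. Raoux, *Four-dimensional aspects of tight contact 3-manifolds*, Proc. Natl. Acad. Sci. USA 118 (2021).

[HR23] M. Hedden and K. Raoux, *Knot Floer homology and relative adjunction inequalities*, Selecta Math. 29 (2023).

[Ki97] R. Kirby (ed.), *Problems in low-dimensional topology*, in Geometric Topology (Athens, GA, 1993), AMS/IP, 1997.

[LWZ25] Z. Li, S. Wan and H. Zhou, *Surgeries on knots and tight contact structures*, arXiv:2510.05294.

[MSWZ26] R. McConkey, C. St. Clair, T. Wells and C. Zhang, *Deeply slice knot detection via immersed curves*, arXiv:2606.30823.

[My83] R. Myers, *Homology cobordisms, link concordances, and hyperbolic 3-manifolds*, Pacific J. Math. 105 (1983).

[Ni09] Y. Ni, *Link Floer homology detects the Thurston norm*, Geom. Topol. 13 (2009).

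[Ni20] Y. Ni, *Property G and the 4-genus*, arXiv:2007.03721.

[NW14] Y. Ni and Z. Wu, *Heegaard Floer correction terms and rational genus bounds*, Adv. Math. 267 (2014).

[OS04a] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[OS04b] P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004).

[OS08] P. Ozsváth and Z. Szabó, *Knot Floer homology and integer surgeries*, Algebr. Geom. Topol. 8 (2008).

[OS11] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).

[Sa15] S. Sarkar, *Moving basepoints and the induced automorphisms of link Floer homology*, Algebr. Geom. Topol. 15 (2015).

[WY23] Z. Wu and J. Yang, *Rational genus and Heegaard Floer homology*, preprint, 2023.
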